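\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Rationality of twisted forms of quiver moduli spaces}
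\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a moduli space of stable quiver representations, twisted over an infinite field by quiver automorphisms and Brauer classes. We prove that $X$ is rational whenever the sums of the dimension vector over the Galois orbits of vertices are coprime. In particular, every fine moduli space of stable modules over a hereditary algebra over an infinite perfect field is rational. Without the coprimality assumption, we show that a natural Severi--Brauer fibration over $X$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an infinite field of any characteristic, and \emph{rational} means birational over $k$ to an affine space. Let $A$ be a separable $k$-algebra and $R$ a finite-dimensional $A$-bimodule. The group $G=\GL_1(A)/\Gm$ acts on $R$ by conjugation. We assume that this action is generically free, that is, that only scalars commute with a general element of $R$. Let $X$ be a variety with function field $k(R)^G$.

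Over a separable closure of $k$, the algebra $A$ is a product of matrix algebras of sizes $d_v$, and $R$ is the space of representations of dimension vector $d=(d_v)$ of a quiver $Q$, possibly with oriented cycles. Our assumption says that $d$ is a Schur root, and $X$ becomes birational to any non-empty moduli space of stable representations of dimension vector $d$ in the sense of \cite{King}. Conversely, twisting such a moduli space by automorphisms of $(Q,d)$ and by its structure group gives a variety of this kind; see \cite{HS,Iyer} for these forms. The geometric situation is governed by the following result.

\begin{theo}[\cite{Sch01}]\label{theo:schofield}
If $k$ is algebraically closed and the integers $d_v$ are coprime, then $X$ is rational.
\end{theo}

\noindent For general $k$, write $A=\prod A_\ell$, where $A_\ell$ is simple with centre $K_\ell$, and put
$$
n_\ell=[K_\ell:k]\deg A_\ell .
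$$
These integers are the sums of the $d_v$ over the Galois orbits of vertices. Let $h$ be the greatest common divisor of the $k$-dimensions of the $A$-modules. The stack $[R/\GL_1(A)]$ is generically a $\Gm$-gerbe over $X$, and we denote its class by $\beta\in\operatorname{Br}k(X)$.

Iyer \cite{Iyer} recently showed that twisted quiver moduli spaces are stably rational when the generic $G$-torsor is split. We show that they are rational.

\begin{theo}\label{theo:main}
The following conditions are equivalent.
\begin{enumerate}
\item the integers $n_\ell$ have greatest common divisor one,
\item the quotient map $R\dashrightarrow X$ has a rational section,
\item $R$ is $G$-birational to $G\times\mathbb A^n$, where $G$ acts by translations on the first factor and trivially on the second.
\end{enumerate}
When they hold, $X$ is rational.
\end{theo}

\begin{theo}\label{theo:sb}
Without any assumption on the $n_\ell$, there is a Severi--Brauer variety over $k(X)$, of dimension $h-1$ and class $\beta$, whose function field is purely transcendental over $k$.
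\end{theo}

We give two applications. The second concerns a class of stably rational tori, whose rationality is predicted by Voskresenskii's conjecture; see \cite{FvG}.

\begin{coro}\label{coro:hereditary}
Let $\Lambda$ be a finite-dimensional hereditary algebra over an infinite perfect field. Every non-empty moduli space of geometrically stable $\Lambda$-modules of a fixed class which carries a universal family is rational.
\end{coro}

\begin{coro}\label{coro:tori}
Let the absolute Galois group of $k$ act continuously on a finite connected graph $\Gamma$. If the sizes of its orbits on the vertices have greatest common divisor one, then the torus with character lattice $H_1(\Gamma,\Z)$ is rational.
\end{coro}

Over infinite fields, Theorem~\ref{theo:main} contains several known results. The quiver describing $n$ points on a line gives the rationality of quintic del Pezzo surfaces for $n=5$, due to Enriques and Swinnerton-Dyer \cite{SD}, and of the forms of $\overline M_{0,n}$ for odd $n$, due to Florence and Reichstein \cite{FR}. For even $n\ge6$, some of these forms are not stably rational \cite{FR}, although $d$ is indivisible. Hence Theorem~\ref{theo:schofield} does not remain true as stated over non-closed fields. For a complete bipartite graph with parts of coprime sizes, Corollary~\ref{coro:tori} is Klyachko's theorem \cite{Kly}.

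From \cite{Sch01,KS} we take the use of vector bundles of weight one in a Euclidean algorithm, and from \cite{Sch01} the reduction to a quiver with two vertices. Over $k$, that reduction only reaches two Galois orbits of vertices, joined by a possibly complicated bipartite graph. We handle all such graphs at once by a double fibration in the sense of Bogomolov and Katsylo \cite{BK}. In Klyachko's case, the resulting map is close to the one of Florence and van Garrel \cite{FvG}. Our construction depends on the choice of a general tensor, and we make no claim over finite fields.

\section{The generic module}

\subsection{Moduli stacks}

In this section and the next, $\Lambda=T_S(B)$ is a finite-dimensional tensor algebra, where $S$ is a separable $k$-algebra and $B$ is an $S$-bimodule. Over a separable closure, $\Lambda$ is Morita equivalent to the path algebra of an acyclic quiver. By a module we mean a finite-dimensional right module. We write $K_0(\Lambda)=K_0(S)$ for the Grothendieck group of modules \emph{defined over $k$}. The Euler form
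$$
\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)
$$
is compatible with extension of scalars. The group $K_0(\Lambda)$ is generated by projective modules, and also by injective modules. Hence, as functions on modules over extensions of $k$, we have
\begin{equation}\label{eq:leftright}
\{\langle f,-\rangle\mid f\in K_0(\Lambda)\}=\{\langle -,f\rangle\mid f\in K_0(\Lambda)\},
\end{equation}
since both groups are generated by the functions $M\mapsto\dim M\epsilon$, for idempotents $\epsilon\in S$.

Let $d\in K_0(\Lambda)$ be the class of an $S$-module $V$, and put $|d|=\dim_kV$. The stack of $\Lambda$-modules of class $d$ is
$$
\cM_d=[R_d/\GL_S(V)],\qquad R_d=\Hom_S(V\otimes_SB,V).
$$
It is smooth and geometrically integral. Two stacks are \emph{birational} if they have isomorphic dense open substacks. A dense open substack of $\cM_d$ is a gerbe over a variety \cite[Tag~06RC]{Stacks}. We call its generic fibre the \emph{generic gerbe} $\cG_d$. It is a gerbe over a field $K$, which is a regular extension of $k$. The same applies to a product of two such stacks.

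Vector bundles on $\cG_d$, and morphisms between them, extend to a dense open substack of $\cM_d$. When discussing the birational type of a total space, we always mean that of such an extension. The morphisms between two bundles on $\cG_d$ form a finite-dimensional $K$-vector space, whose formation commutes with extension of $K$.

The gerbe $\cG_d$ has an object $M$ over the separable closure $K_s$, unique up to isomorphism, which we call the \emph{generic module} of class $d$. By the theory of the canonical decomposition \cite{Kac}, \cite[Section~2]{Sch92}, we have
\begin{equation}\label{eq:kac}
M=\bigoplus_{i\in I}V_i\otimes M_i,
\end{equation}
where the $V_i$ are non-zero vector spaces, the modules $M_i$ are pairwise non-isomorphic, $\End(M_i)=K_s$, and
\begin{equation}\label{eq:ext}
\Ext^1(M_i,M_j)=0\quad\text{if $i\ne j$ or $\dim V_i\ge2$.}
\end{equation}
The decomposition is defined over $K_s$ because the scheme of idempotents of $\End(M)$ is smooth. The group $\Gal(K_s/K)$ acts on $I$. We say that $d$ is \emph{uniform} if this action is transitive, and \emph{rigid} if $\Ext^1(M,M)=0$. If $d$ is rigid, then $R_d$ has a dense orbit, so $K=k$, the module $M$ is defined over $k$, and $\cG_d$ is the classifying stack of $\Aut(M)$.

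\begin{lemm}\label{lemm:order}
If $d\ne0$, there is a Galois orbit $O\subset I$ such that $\Hom(M_i,M_j)=0$ whenever $j\in O$ and $i\neq j$. In particular, if $d$ is uniform, then $\End(M)=\prod_i\End(V_i)$.
\end{lemm}

\begin{proof}
By \cite[Lemma~4.1]{HR}, if $N$ and $N'$ are indecomposable and $\Ext^1(N',N)=0$, then every non-zero map $N\to N'$ is injective or surjective. So a non-zero map between two distinct $M_i$ is a proper injection or a proper surjection. An oriented cycle of such maps would contain a surjection followed by an injection. Their composition would be non-zero, and neither injective nor surjective, which is impossible. Thus there is no cycle, and some $M_j$ receives no non-zero map from the other $M_i$. The set of such $j$ is Galois-stable.
\end{proof}

\begin{rema}\label{rema:nonrigid}
Suppose that $d$ is uniform and not rigid. Then every $M_i$ has self-extensions, so $\dim V_i=1$ by \eqref{eq:ext}, and $\langle d,d\rangle\le0$. The ring $\End(M)=K_s^I$ is reduced, so $\Hom(M/N,N)=0$ for every submodule $N$. The direct summands of $M$ correspond to the subsets of $I$, so no proper non-zero direct summand is defined on $\cG_d$.
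\end{rema}

\subsection{Distinguished submodules}

A submodule $N\subset M$ is \emph{distinguished} if it is defined on $\cG_d$, that is, it comes from a subbundle of the universal module, and $\Hom(N,M/N)=0$. Specialising to a general $k$-point of $R_d$ shows that its class lies in $K_0(\Lambda)$. For example, with $O$ as in Lemma~\ref{lemm:order}, the submodule
\begin{equation}\label{eq:example}
\bigoplus_{i\notin O}V_i\otimes M_i
\end{equation}
is preserved by all semilinear automorphisms of $M$, and is therefore distinguished.

\begin{lemm}\label{lemm:dist}
Let $N\subset M$ be distinguished, and let $e,e'$ be the classes of $N$ and $N'=M/N$. Let $\cE$ be the stack of short exact sequences whose end terms have classes $e$ and $e'$. Then the middle term gives a birational morphism $\cE\to\cM_d$. Moreover, $\Ext^1(N,N')=0$, and $(N,N')$ lies over the generic point of $\cM_e\times\cM_{e'}$.
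\end{lemm}

\begin{proof}
The variety $\cE\times_{\cM_d}R_d$ is a vector bundle over the variety of $S$-submodules of $V$ of class $e$, which is a form of a product of Grassmannians. So it is integral, of dimension $\dim R_d+\langle e,e'\rangle$. Its generic fibre over $R_d$ is integral, and has a rational point $N$ with tangent space $\Hom(N,N')=0$. Hence the fibre consists of this reduced point. This proves birationality, and gives $\langle e,e'\rangle=0$, so that $\Ext^1(N,N')=0$. The last assertion holds because $\cE\to\cM_e\times\cM_{e'}$ is surjective.
\end{proof}

The next lemma is a Galois-equivariant version of the reduction step of \cite{Sch01}.

\begin{lemm}\label{lemm:twostep}
Let $d$ be uniform and not rigid. Then there is a distinguished submodule $0\ne N\ne M$ such that the classes of $N$ and $M/N$ are both uniform.
\end{lemm}

\begin{proof}
Proper non-zero distinguished submodules exist. Indeed, the part of $M$ supported at the sinks of its support has no composition factor in common with the quotient, and it is proper because $M$ is not rigid.

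Consider the additive function $\nu(N)=\langle N,d\rangle-\langle d,N\rangle$. For a distinguished $N$ with quotient $N'$, Lemma~\ref{lemm:dist} and Remark~\ref{rema:nonrigid} give $\nu(N)=\dim\Ext^1(N',N)$. Choose a proper non-zero distinguished $N$ for which this number is minimal.

Suppose that the class of $N$ is not uniform. Since $N$ is generic in its class, \eqref{eq:example} gives a decomposition $N=N_1\oplus N_2$ into non-zero modules, with $N_1$ distinguished in $N$ and $\Ext^1$ vanishing between $N_1$ and $N_2$ in both directions. Then $N_1$ is distinguished in $M$, so $\nu(N_1)\ge\nu(N)$. On the other hand,
$$
\nu(N)-\nu(N_1)=\nu(N_2)=\dim\Hom(N_2,N_1)+\dim\Ext^1(N',N_2).
$$
Both terms therefore vanish. The vanishing of the first shows that $N_2$ is defined on $\cG_d$. That of the second gives $\Ext^1(M/N_2,N_2)=0$, so $N_2$ is a direct summand of $M$. This contradicts Remark~\ref{rema:nonrigid}.

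Finally, $N\mapsto (M/N)^\vee$ is a bijection onto the distinguished submodules of the $\Lambda^\op$-module $M^\vee$, and it preserves $\nu$. Hence the class of $M/N$ is uniform too.
\end{proof}

\subsection{Admissible bundles}

Let $\cW$ be a vector bundle on $\cG_d$, with fibre $W$ at $M$. We call it \emph{linear} if the action of $\Aut(M)$ on $W$ is the restriction of a structure of left $\End(M)$-module. Its \emph{multiplicity} at $i\in I$ is then $\dim\epsilon_iW$, where $\epsilon_i\in\End(M)$ is an idempotent with image isomorphic to $M_i$. A linear bundle is
\begin{itemize}
\item \emph{admissible} if there is $f\in K_0(\Lambda)$ such that its multiplicity at every $i$ is $\langle f,M_i\rangle$,
\item \emph{free} if a general vector of $W$ has trivial stabiliser in $\Aut(M)$.
\end{itemize}
The stabilisers are open in affine subspaces of $\End(M)$, hence smooth. So the total space of a free bundle is birational to a variety.

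Duality identifies $\cM_d$ with a stack of $\Lambda^\op$-modules. Under this identification, $\cW$ is admissible for $\Lambda$ if and only if $\cW^\vee$ is admissible for $\Lambda^\op$, by \eqref{eq:leftright}.

If $d$ is uniform, then $a=\dim V_i$ and the multiplicity $x$ of $\cW$ do not depend on $i$. We have $W\cong\bigoplus_i\Hom(U_i,V_i)$ with $\dim U_i=x$, and $\cW$ is free precisely when $x\ge a$.

\begin{lemm}\label{lemm:bundles}
Let $d$ be uniform.
\begin{enumerate}
\item If $\cW,\cW'$ are linear bundles of multiplicities $x\ge x'$, there is a surjection $\cW\to\cW'$, which is an isomorphism if $x=x'$. The same holds after any extension of $K$.\label{b1}
\item If $f\in K_0(\Lambda)$ and $\langle f,M_i\rangle\ge0$, there is a linear bundle of multiplicity $\langle f,M_i\rangle$.\label{b2}
\item If $d$ is not rigid and $\cW$ is linear, the total spaces of $\cW$ and $\cW^\vee$ are birational.\label{b3}
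\end{enumerate}
\end{lemm}

\begin{proof}
Surjectivity is an open condition on the $K$-vector space $\Hom(\cW,\cW')$, and it is satisfied somewhere over $K_s$. As $K$ is infinite, this proves \eqref{b1}. For \eqref{b2}, write $f=[P]-[P']$ with $P,P'$ projective, and take the kernel of a surjection $\Hom(P,-)\to\Hom(P',-)$.

Assertion \eqref{b3} is essentially Roquette's birational equivalence between opposite Severi--Brauer varieties \cite{Roq}. Let $C$ be a maximal \'etale subalgebra of the separable $K$-algebra $\End(\cW)$. As $a=1$, the bundles $\cW$ and $\cW^\vee$ are locally free of rank one over $C$. To a generator $u$ of a fibre of $\cW$, attach the linear form $cu\mapsto\operatorname{Tr}_{C/K}(c)$. This is an isomorphism between the open substacks of generators in $\cW$ and in $\cW^\vee$.
\end{proof}

\section{Rationality of admissible bundles}

Both main theorems will be deduced from the following statement, to which this section is devoted. We first dispose of the classes that are rigid or not uniform. For the others, we construct a double fibration that leads to smaller classes.

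\begin{prop}\label{prop:key}
The total space of a free admissible bundle $\cW$ on $\cG_d$ is rational.
\end{prop}

We argue by induction on $|d|$, for all infinite fields and all algebras $\Lambda$ simultaneously. The case $d=0$ is trivial. Until the end of the section, we fix $d\ne0$ and $\cW$, with multiplicities given by $f\in K_0(\Lambda)$, and assume the proposition for smaller classes.

\begin{rema}\label{rema:tower}
Let $d=e+e'$ with $e,e'$ classes of non-zero modules, and let $\cU$ be a free admissible bundle on $\cG_{e'}$. By induction, the function field $L$ of its total space is purely transcendental over $k$. The generic gerbe of the product of $\cM_e$ with this total space is the gerbe $\cG_e$ of the $L$-algebra $\Lambda_L$. By induction again, the total space of any free admissible bundle on the latter is rational over $L$, and hence over $k$.
\end{rema}

\subsection{Rigid and non-uniform classes}

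\begin{lemm}\label{lemm:rigid}
Proposition~\ref{prop:key} holds if $d$ is uniform and rigid.
\end{lemm}

\begin{proof}
Here $M$ is defined over $k$, and $\cW$ is a left module $W$ over the simple $k$-algebra $D=\End(M)$. By freeness, $W\cong D\oplus W_0$. The quotient of the open set $D^\times\times W_0$ by $D^\times$ is the affine space $W_0$.
\end{proof}

\begin{lemm}\label{lemm:nonuniform}
Proposition~\ref{prop:key} holds if $d$ is not uniform.
\end{lemm}

\begin{proof}
Let $N$ be the submodule \eqref{eq:example}, and use the notation of Lemma~\ref{lemm:dist}. Both $N$ and $N'$ are non-zero, the class $e'$ is uniform, and $\Ext^1(N',N)=0$. So $\cG_d$ is the classifying stack of the vector group $\Hom(N',N)$ over the generic gerbe $\cG$ of $\cM_e\times\cM_{e'}$.

Pull $\cW$ back along the section $(N,N')\mapsto N\oplus N'$. The projectors onto $N$ and $N'$ split it as $\cW_1\oplus\cW_2$. The total space of $\cW$ is the quotient of $\cW_1\oplus\cW_2$ by $\Hom(N',N)$, where $\phi$ acts by
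$$
(w_1,w_2)\longmapsto(w_1+\phi w_2,w_2).
$$
The group $\Aut(N)$ acts trivially on $\cW_2$, and $\Aut(N')$ acts trivially on $\cW_1$. By Lemma~\ref{lemm:bundles}, the bundle $\cW_2$ is the pull-back of an admissible bundle on $\cG_{e'}$, which is free because $\cW$ is.

For general $w_2$, the $\End(N)$-linear map $\phi\mapsto\phi w_2$ is injective, again by freeness. Hence, with $L$ as in Remark~\ref{rema:tower}, the total space of $\cW$ is birational to that of the linear bundle $\cW_1/\Hom(N',N)w_2$ on the gerbe $\cG_e$ of $\Lambda_L$. This bundle is thus free. Its multiplicity at a summand $M_i$ of $N$ is $\langle f-e',M_i\rangle$, so it is admissible. We conclude by Remark~\ref{rema:tower}.
\end{proof}

\subsection{A double fibration}

From now on, $d$ is uniform and not rigid. Take $N\subset M$ as in Lemma~\ref{lemm:twostep}, and let $e,e'$ be the classes of $N$ and $N'=M/N$. Let $\cG$ be the generic gerbe of $\cM_e\times\cM_{e'}$, and let $K$ now denote its base field. We change notation and write the generic modules of classes $e'$ and $e$ as
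$$
N'=\bigoplus_{i\in I}V_i\otimes M_i,\qquad N=\bigoplus_{j\in J}V_j\otimes M_j .
$$
The field $K$ is regular over the base fields of $\cG_e$ and $\cG_{e'}$, so $\Gal(K_s/K)$ is transitive on $I$ and on $J$. Put $E_{ij}=\Ext^1(M_i,M_j)$, and
$$
p=|I|,\quad q=|J|,\quad a=\dim V_i,\quad b=\dim V_j,
$$
$$
r=\sum_j\dim E_{ij},\qquad s=\sum_i\dim E_{ij},\qquad n=pr=qs .
$$
There are no non-zero maps between $N$ and $N'$ in either direction. By Lemma~\ref{lemm:dist}, the stack $\cM_d$ is birational to the total space of the bundle $\cR=\Ext^1(N',N)$ on $\cG$. We view an element $\xi$ of its fibre as a family of linear maps
$$
\xi_j\colon\bigoplus_iE_{ij}^\vee\otimes V_i\longrightarrow V_j .
$$

\begin{lemm}\label{lemm:numerics}
If $a\ge2$, then $e'$ is rigid, and for general $\xi$ the induced maps $V_i\to\bigoplus_jE_{ij}\otimes V_j$ are injective. If $b\ge2$, then $e$ is rigid. If $a\ge2$ and $b\ge2$, then
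\begin{equation}\label{eq:imaginary}
n\ge\frac{pa}{b}+\frac{qb}{a}.
\end{equation}
In all cases, $a\le rb$.
\end{lemm}

\begin{proof}
Rigidity follows from \eqref{eq:ext}. If $a\ge2$, a non-zero vector in the kernel would make the rigid module $M_i$ a direct summand of $M$, contrary to Remark~\ref{rema:nonrigid}. This gives $a\le rb$ when $a\ge2$. When $a=1$, that inequality holds because the extension does not split. Finally, if $a,b\ge2$, then $\langle d,d\rangle=pa^2+qb^2-nab$, and this number is at most zero.
\end{proof}

Consider the following non-zero subgroups of $\Z$, which do not depend on $i\in I$ and $j\in J$:
$$
\Xi'=\{\langle g,M_i\rangle\mid g\in K_0(\Lambda)\},\qquad \Xi=\{\langle g,M_j\rangle\mid g\in K_0(\Lambda)\}.
$$
Using \eqref{eq:leftright}, we have $rb=-\langle M_i,e\rangle\in\Xi'$ and $sa=-\langle e',M_j\rangle\in\Xi$. Let $m$ be the positive generator of $pa\,\Xi'+qb\,\Xi$. Since the summands of $M$ occur with multiplicity one, the rank of $\cW$ is
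\begin{equation}\label{eq:rank}
\langle f,d\rangle=pa\langle f,M_i\rangle+qb\langle f,M_j\rangle,
\end{equation}
which is a positive multiple of $m$.

By Lemma~\ref{lemm:bundles}\eqref{b3}, we are free to replace $(\Lambda,\cW,N)$ by $(\Lambda^\op,\cW^\vee,N'^\vee)$. This operation, which we call \emph{dualising}, exchanges $(p,a,r,\Xi')$ with $(q,b,s,\Xi)$ and preserves $m$.

\begin{lemm}\label{lemm:euclid}
After dualising if necessary, there are $x\in\Xi'$ and $y\in\Xi$ such that
$$
x>0,\qquad y\ge0,\qquad pax-qby=m,
$$
and such that $x<a$ or $y\le sa-b$.
\end{lemm}

\begin{proof}
Choose a solution of $pax-qby=m$ in $\Xi'\times\Xi$. Adding a multiple of $(rb,sa)$, we may assume that $0\le y<sa$, so that $x>0$. If $y\le sa-b$, we are done. Otherwise, put $x'=sa-y\in\Xi$ and $y'=rb-x\in\Xi'$. Then $0<x'<b$ and $qbx'-pay'=m$. Since $qbx'$ is a positive multiple of $m$, we have $y'\ge0$. So $(x',y')$ is a solution for the dual data.
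\end{proof}

Fix such $x$ and $y$. By Lemma~\ref{lemm:bundles}\eqref{b2}, there are admissible bundles $\cU$ on $\cG_{e'}$ and $\cY$ on $\cG_e$ of multiplicities $x$ and $y$. We pull them back to $\cG$ and write their fibres as
$$
\bigoplus_i\Hom(U_i,V_i),\qquad\bigoplus_j\Hom(Y_j,V_j),\qquad \dim U_i=x,\quad\dim Y_j=y .
$$
Let $T$ be the $K$-vector space $\Hom(\cR\otimes\cU,\cY)$. Taking invariants under $\prod\GL(V_i)\times\prod\GL(V_j)$, we obtain
$$
T\otimes_KK_s=\bigoplus_j\Hom\Bigl(Y_j,\bigoplus_iE_{ij}^\vee\otimes U_i\Bigr),
$$
where $\tau=(\tau_j)$ corresponds to the bilinear map
\begin{equation}\label{eq:tau}
\tau(\xi,u)_j=\xi_j\circ\bar\tau_j,\qquad \bar\tau_j=(1\otimes u)\circ\tau_j\colon Y_j\longrightarrow\bigoplus_iE_{ij}^\vee\otimes V_i .
\end{equation}
The map $\tau(-,u)$ is surjective if and only if every $\bar\tau_j$ is injective.

\begin{prop}\label{prop:tensor}
For general $\tau\in T$, there is a geometric point $(\xi,u)$ with $\tau(\xi,u)=0$ such that $\tau(\xi,-)$ and $\tau(-,u)$ are both surjective.
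\end{prop}

\begin{proof}
Let $\mu$ be the dimension of $\ker\tau(\xi,-)$ for general $(\tau,\xi)$, so that $\mu\ge m>0$. These kernels form a vector bundle over a dense open set of pairs. Let $(\tau,\xi,u)$ be a general geometric point of its total space. It suffices to prove both surjectivity assertions at this point.

The total space is geometrically irreducible, and its construction is defined over $K$. Since the Galois group is transitive on $I$ and $J$, all the maps $u_i$ have the same rank $c\ge1$, and all the maps $\bar\tau_j$ have the same rank $t\le\min(y,sc)$. Put
$$
\kappa=x-c,\qquad\gamma=y-t,\qquad\delta=b-(sc-t).
$$
We count the solutions of $\tau(\xi,u)=0$ with these ranks. The choice of $u$ depends on $pc(x+a-c)$ parameters. Given $u$, the rank condition on $\tau$ has codimension $q\gamma(sc-t)$. Given $u$ and $\tau$, there are $qtb$ independent linear conditions on $\xi$. Hence
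\begin{equation}\label{eq:count}
m\le\mu\le pc(x+a-c)-q\gamma(sc-t)-qtb=m+q\gamma\delta-p\kappa(a-c).
\end{equation}
If $\gamma=0$, then the $\bar\tau_j$ are injective and $\mu=m$, as required.

Suppose that $\gamma>0$. By \eqref{eq:count}, we have
\begin{equation}\label{eq:bad}
q\gamma\delta\ge p\kappa(a-c)\ge0 .
\end{equation}
If $c=a$, then $x\ge a$, so $y\le sa-b$ and $\delta=b-sa+y-\gamma<0$, which is impossible. Thus $c<a$, and in particular $a\ge2$. If $t=sc$, then every $\xi_j$ vanishes on $\bigoplus_iE_{ij}^\vee\otimes\im u_i$, contrary to Lemma~\ref{lemm:numerics}. Thus $t<sc$, that is, $\delta<b$. If $\kappa=0$, then the $u_i$ are injective, and $t=\min(y,sc)$ because $\tau$ is general; this contradicts $t<y$ and $t<sc$. Thus $\kappa>0$, and \eqref{eq:bad} gives $0<\delta<b$. In particular $b\ge2$, and \eqref{eq:imaginary} holds.

We may regard $\xi$ as a general representation of a bipartite quiver with $n$ arrows and dimensions $(a,b)$. It has a subrepresentation of dimensions $(c,b-\delta)$, since $\xi_j$ has rank at most $sc-t$ on $\bigoplus_iE_{ij}^\vee\otimes\im u_i$. The number of conditions for preserving given subspaces of these dimensions therefore cannot exceed the dimension of the product of Grassmannians parametrising them:
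$$
nc\delta\le pc(a-c)+q(b-\delta)\delta .
$$
In the same way, the general element $\tau$ maps the subspaces $\ker\bar\tau_j$, of dimension $\gamma$, into $\bigoplus_iE_{ij}^\vee\otimes\ker u_i$, where $\dim\ker u_i=\kappa$. So $n\gamma c\le q\gamma t+p\kappa c$. Together with \eqref{eq:imaginary}, we obtain
\begin{align}
\frac{pa}{b}+\frac{qb}{a}&\le\frac{p(a-c)}{\delta}+\frac{q(b-\delta)}{c},\label{eq:first}\\
\frac{pa}{b}+\frac{qb}{a}&\le\frac{qt}{c}+\frac{p\kappa}{\gamma}.\label{eq:second}
\end{align}
If $a\delta>b(a-c)$, then $(a-c)/\delta<a/b$ and $(b-\delta)/c<b/a$, contradicting \eqref{eq:first}. If $qb\gamma\ge pa\kappa$, then $p\kappa/\gamma\le qb/a$ and
$$
qbt=qby-qb\gamma<pax-pa\kappa=pac,
$$
contradicting \eqref{eq:second}. Therefore $a\delta\le b(a-c)$ and $qb\gamma<pa\kappa$. Multiplying these inequalities gives $q\gamma\delta<p\kappa(a-c)$, which contradicts \eqref{eq:bad}.
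\end{proof}

As $K$ is infinite, we can fix $\tau\in T$ as in Proposition~\ref{prop:tensor}. Let $\cW_0$ be the bundle $\ker\tau(\xi,-)$ on $\cG_d$, which we identify with the generic gerbe of the total space of $\cR$. Let $\cZ$ be the total space of the bundle $\ker\tau(-,u)$ over the open substack of $\cU$ where $\tau(-,u)$ is surjective.

\begin{coro}\label{coro:reduction}
The stack $\cZ$ is birational to the total space of $\cW_0$, and has trivial generic stabiliser. If $\cZ$ is rational, then so is the total space of $\cW$.
\end{coro}

\begin{proof}
The pairs $(\xi,u)$ of Proposition~\ref{prop:tensor} form a non-empty open substack of both total spaces, which are integral. This proves the first assertion.

An endomorphism of $M$ preserves $N$, and induces endomorphisms $g$ of $N$ and $g'$ of $N'$ with $g\xi=\xi g'$. By \eqref{eq:tau}, we have $\tau(\xi,g'u)=g\tau(\xi,u)$. Hence $\cW_0$ is linear, of rank $m>0$, and it is free by Remark~\ref{rema:nonrigid}. By \eqref{eq:rank} and Lemma~\ref{lemm:bundles}\eqref{b1}, there is a surjection $\cW\to\cW_0$. So the total space of $\cW$ is birational to the product of $\cZ$ with an affine space.
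\end{proof}

\subsection{The case $x\ge a$}

\begin{lemm}\label{lemm:large}
If $x\ge a$, then $\cZ$ is rational.
\end{lemm}

\begin{proof}
The bundle $\cU$ on $\cG_{e'}$ is free and admissible. Let $L$ be the function field of its total space. By \eqref{eq:tau}, the bundle $\ker\tau(-,u)$ on the gerbe $\cG_e$ of $\Lambda_L$ has fibre $\bigoplus_j\Hom(\operatorname{coker}\bar\tau_j,V_j)$. It is linear of multiplicity $sa-y$. This number belongs to $\Xi$, and is at least $b$ by Lemma~\ref{lemm:euclid}. So the bundle is admissible and free, and Remark~\ref{rema:tower} applies.
\end{proof}

\subsection{The case $x<a$}

For an extension $L/k$ and a $\Lambda_L$-module $F$, let $\cE_F$ be the $L$-stack of exact sequences
$$
0\longrightarrow F\longrightarrow M\longrightarrow C\longrightarrow0,
$$
where $M$ has class $d$ and isomorphisms are required to be the identity on $F$. When non-empty, it is the quotient of an affine space by a smooth connected group, hence integral.

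\begin{lemm}\label{lemm:extension}
If $x<a$, there are a purely transcendental extension $L/k$ and a non-zero $\Lambda_L$-module $F$ such that $\cZ$ and $\cE_F$ have isomorphic generic gerbes over $k$.
\end{lemm}

\begin{proof}
Since $a\ge2$, the class $e'$ is rigid and $N'$ is defined over $k$. The bundle $\cU$ is a left module over the simple algebra $\End(N')$, of smaller dimension than this algebra. So it is isomorphic to $\Hom(N_0',N')$, for a non-zero direct summand $N_0'\subset N'$ defined over $k$. Its general element $u$ is a split injection.

By \eqref{eq:tau}, we have $\tau(\xi,u)=\tau_0(u^*\xi)$ for a morphism $\tau_0\colon\Ext^1(N_0',-)\to\cY$ of bundles on $\cG_e$, which is surjective by the choice of $\tau$. Its kernel $\cK$ is linear of multiplicity $z=sx-y$. It is admissible because $sx=-\langle N_0',M_j\rangle\in\Xi$. Moreover, $z>0$, since Lemma~\ref{lemm:numerics} gives
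$$
qby<pax\le prbx=qbsx .
$$
Thus $\cZ$ is birational to the stack of pairs $(\xi,u)$ such that $u$ is a split injection and $u^*\xi\in\cK$. For each such $u$, every element of $\cK$ occurs as $u^*\xi$.

Suppose first that $z\ge b$. Then $\cK$ is free, so by induction the function field $L$ of its total space is purely transcendental over $k$. The generic point of this total space is an extension
$$
0\longrightarrow N\longrightarrow F\longrightarrow N_0'\longrightarrow0
$$
of $\Lambda_L$-modules. Consider the fibre of $(\xi,u)\mapsto u^*\xi$ over this point. An object of the fibre gives an injection $F\to M$ with cokernel $C\cong N'/N_0'$. Conversely, given such an injection, the extension $M/N$ of $C$ by $N_0'$ splits because $N'$ is rigid, and we recover $(\xi,u)$. Since $N'/N_0'$ is rigid, this identifies the fibre with a dense open substack of $\cE_F$.

Now suppose that $z<b$. Then $b\ge2$, so $N$ is rigid and defined over $k$. As above, $\cK\cong\Hom(N_0,N)$ for a direct summand $N_0\subset N$ defined over $k$. The inclusion of $\cK$ in $\Ext^1(N_0',N)$ is $\End(N)$-linear, so it has the form $\iota\mapsto\iota_*\eta$, where $\eta$ is the class of an extension
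$$
0\longrightarrow N_0\longrightarrow F\longrightarrow N_0'\longrightarrow0
$$
over $k$. Let $M$ be the middle term of $\xi$. We have $\Hom(N_0,N')=\Hom(N_0',N)=0$, so homomorphisms $F\to M$ correspond bijectively to pairs $(\iota,u)$ with $\iota_*\eta=u^*\xi$. Hence $\cW_0\cong\Hom(F,-)$. At a general point of $\cZ$, both $u$ and $\iota$ are injective, and therefore so is $F\to M$. Thus a dense open substack of the total space of $\cW_0$ is open in $\cE_F$, and we take $L=k$.
\end{proof}

\begin{lemm}\label{lemm:small}
If $x<a$, then $\cZ$ is rational.
\end{lemm}

\begin{proof}
Take $L$ and $F$ as in Lemma~\ref{lemm:extension}. By Corollary~\ref{coro:reduction}, the stack $\cE_F$ has trivial generic stabiliser. The automorphism group of an extension contains $\Hom(C,F)$, so this space vanishes for the generic module $C$ of class $d-[F]$. Hence $\cE_F$ is birational to the total space of the bundle $\Ext^1(-,F)$ on $\cG_{d-[F]}$.

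For the algebra $\Lambda_L^\op$, this is the linear bundle $\Ext^1(F^\vee,-)$. It is free, and it is admissible, its multiplicities being given by the class $-[F^\vee]$. As $F\ne0$, its total space is rational over $L$ by induction, and hence over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lemm:rigid} and~\ref{lemm:nonuniform}, we may assume that $d$ is uniform and not rigid. Corollary~\ref{coro:reduction} reduces the assertion to the rationality of $\cZ$, which holds by Lemmas~\ref{lemm:large} and~\ref{lemm:small}.
\end{proof}

\section{Twisted forms}

We return to the pair $(A,R)$ of the introduction. We first realise its quotient stack inside a stack of modules, which gives both theorems, and then treat the two applications.

\subsection{Quotients of bimodules}

The following doubling construction removes the oriented cycles.

\begin{lemm}\label{lemm:double}
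There are a finite-dimensional tensor algebra $\Lambda$ over a separable $k$-algebra and a class $d\in K_0(\Lambda)$ such that $[R/\GL_1(A)]$ is a dense open substack of $\cM_d$, and $\cG_d$ carries a free admissible bundle of rank $h$.
\end{lemm}

\begin{proof}
Let $R^*$ be the bimodule of left $A$-linear maps $R\to A$. Put $S=A\times A$ and $B=A\oplus R^*$, with the first factor of $S$ acting on the left and the second on the right. Then $B\otimes_SB=0$, so $\Lambda=T_S(B)$ is finite-dimensional. Let $d$ be the class of $V=S$. We have $R_d=A\oplus R$, and $(g_1,g_2)\in\GL_1(A)\times\GL_1(A)$ acts by
$$
(\alpha,\rho)\longmapsto(g_2\alpha g_1^{-1},g_2\rho g_1^{-1}).
$$
The open substack where $\alpha$ is invertible is $[R/\GL_1(A)]$. In particular, the generic module has only scalar endomorphisms.

The numbers $\dim V\epsilon=\langle\epsilon\Lambda,d\rangle$, for idempotents $\epsilon\in S$, include the dimensions of all simple $A$-modules. Hence $h=\langle f,d\rangle$ for some $f\in K_0(\Lambda)$, and Lemma~\ref{lemm:bundles}\eqref{b2} gives the bundle.
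\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sb}]
The bundle of Lemma~\ref{lemm:double} has rank $h$ and weight one on the $\Gm$-gerbe $\cG_d$ over $k(X)$. The complement of its zero section is therefore a Severi--Brauer variety of dimension $h-1$ and class $\beta$; the sign convention is immaterial by Lemma~\ref{lemm:bundles}\eqref{b3}. Its function field is purely transcendental over $k$ by Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume (1). The integer $\dim_kA_\ell=[K_\ell:k](\deg A_\ell)^2$ has the same prime factors as $n_\ell$, so $h=1$. By Theorem~\ref{theo:sb}, the variety $X$ is rational and $\beta=0$. The gerbe then has an object over $k(X)$, which lifts to a $k(X)$-point of $R$ by Hilbert's Theorem~90 for $\GL_1(A)$. So the generic $G$-torsor is trivial, and $R$ is $G$-birational to $G\times X$. This proves (3), and (3) clearly implies (2).

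Assume (2). Then there is a $G$-equivariant rational map $R\dashrightarrow G\subset\mathbb P(A)$. Lift it to a polynomial map $\phi\colon R\to A$ whose coordinates have no common factor. Such a lift is unique up to a scalar, so there is a character $\chi$ of $\GL_1(A)$, defined over $k$, with
$$
\phi(g\rho g^{-1})=\chi(g)\,g\,\phi(\rho).
$$
On scalars, $\chi$ has weight $-1$. The characters of $\GL_1(A)$ over $k$ are generated by the maps $N_{K_\ell/k}\circ\operatorname{Nrd}_{A_\ell}$, which have weights $n_\ell$. This proves (1).
\end{proof}

\subsection{Hereditary algebras and tori}

\begin{proof}[Proof of Corollary~\ref{coro:hereditary}]
Over a perfect field, $\Lambda$ is Morita equivalent to a tensor algebra $T_S(B)$ with $S$ separable; see \cite[Section~4.2]{Ben}. Let $V$ be the $S$-module of the given class $d$. Then $R=R_d$ is a bimodule over the separable algebra $A=\End_S(V)$. Geometrically stable modules have only scalar endomorphisms, so $G$ acts generically freely, and the moduli space is birational to $X$. The universal module over $k(X)$ has underlying $S$-module $V\otimes_kk(X)$, and so defines a rational section of $R\dashrightarrow X$. Theorem~\ref{theo:main} applies.
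\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:tori}]
Subdivide every edge of $\Gamma$, and orient the half-edges towards the midpoints. This gives a connected quiver with Galois action and the same first homology. Let $A$ and $R$ be the \'etale algebras corresponding to its sets of vertices and of arrows. The head and tail maps make $R$ an $A$-bimodule. By connectedness, $G$ acts freely on the dense open subset $\GL_1(R)\subset R$. The quotient is the torus whose character lattice is the kernel of the boundary map, namely $H_1(\Gamma,\Z)$. The $n_\ell$ include the sizes of the orbits of vertices of $\Gamma$, so Theorem~\ref{theo:main} applies.
\end{proof}

\begin{rema}
In the classical cases, one application of Lemma~\ref{lemm:large} suffices. For an odd number $p\ge5$ of points on a line, permuted transitively, we have $(a,b)=(1,2)$ and $(x,y)=(1,\frac{p-1}2)$, and $X$ is birational to the Grassmannian $\operatorname{Gr}(2,\frac{p+1}2)$. For Klyachko's torus attached to separable extensions $K_1,K_2$ of coprime degrees $p,q\ge2$, we have $a=b=1$ and $px-qy=1$ with $0\le y<p$, and $X$ is birational to
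$$
\operatorname{Res}_{K_1/k}\mathbb P^{x-1}\times\operatorname{Res}_{K_2/k}\mathbb P^{p-y-1}.
$$
\end{rema}

\end{document}
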